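\documentclass[a4paper,11pt,reqno]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Nondegeneracy, instability and persistence of solitary waves\\ for the 2D critical Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nodeless solitary waves of the massive cubic Dirac equation in the plane, at every frequency in the spectral gap. For the Kerr nonlinearity we prove that they are nondegenerate with respect to all perturbations, radial or not, and that they are linearly and orbitally unstable. Our analysis of the non-radial modes covers every cubic nonlinearity arising from a honeycomb lattice. We use it to construct gap solitons of the Gross--Pitaevskii equation with a honeycomb potential, throughout the gap opened at a Dirac point, whose envelopes are these Dirac waves. The main tools are explicit identities for the radial system, which need no smallness assumption.
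\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Light in a photonic honeycomb lattice, or a condensate in an optical one, is modelled by a Gross--Pitaevskii equation with a periodic potential. The dispersion surfaces of such a medium cross conically \cite{FW}, and the envelope of a wave packet concentrated at a crossing obeys a cubic Dirac equation \cite{AS}. Breaking the inversion symmetry of the medium gives this equation a mass. Its standing waves solve
\begin{equation}\label{nld}
(\D+m\sigma_3-\omega)\psi=N(\psi):=\begin{pmatrix}(|\psi_1|^2+\beta|\psi_2|^2)\psi_1\\ (\beta|\psi_1|^2+|\psi_2|^2)\psi_2\end{pmatrix}\qquad\text{on }\R^2 ,
\end{equation}
where $\D=-i(\sigma_1\partial_1+\sigma_2\partial_2)$, $-m<\omega<m$ and $\beta\ge0$. The Kerr nonlinearity $|\psi|^2\psi$ corresponds to $\beta=1$.

Borrelli \cite{B1} overcame the Sobolev-critical growth of the Kerr term and found, for $0<\omega<m$, a localized solution of the form
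\begin{equation}\label{ansatz}
\psi=\begin{pmatrix}v(r)\\ iu(r)e^{i\vartheta}\end{pmatrix},\qquad u,v>0\ \text{ on }(0,\infty).
\end{equation}
He treated the honeycomb nonlinearity in \cite{B2}. We call localized solutions of the form \eqref{ansatz} \emph{nodeless}. They exist for all $\omega\in(-m,m)$ and $\beta\ge0$ (Lemma \ref{exist}).

Existence leaves three questions open. Are these waves nondegenerate? Are they stable? Do they describe solutions of the equation from which \eqref{nld} was derived? We address all three, with no restriction on the frequency.

Let $L=\D+m\sigma_3-\omega-N'(\psi)$ be the linearized operator. It is real-linear, with domain $H^1(\R^2,\C^2)$.

\begin{thm}\label{nondeg}
Let $\omega\in(-m,m)$ and let $\psi$ be a nodeless solution of \eqref{nld}. If $\beta=1$, then
\[
\ker L=\operatorname{span}_\R\{i\psi,\ \partial_1\psi,\ \partial_2\psi\}.
\]
For every $\beta\ge0$, $\ker L$ is the sum of this span and of a space $\mathcal Z$, of dimension at most one, made of spinors $(f(r),ig(r)e^{i\vartheta})$ with $f,g$ real.
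\end{thm}

\begin{thm}\label{unstable}
Let $\beta=1$, $\omega\in(-m,m)$, and let $\psi$ be nodeless. Then $-iL$ has a positive eigenvalue, and $e^{-i\omega t}\psi$ is an orbitally unstable solution of
\begin{equation}\label{evol}
i\partial_t\Psi=(\D+m\sigma_3)\Psi-|\Psi|^2\Psi .
\end{equation}
That is, there are $\delta>0$ and data arbitrarily close to $\psi$ in $H^2$ whose solutions reach $H^2$-distance $\delta$ from $\{e^{i\phi}\psi(\cdot-x_0):\phi\in\R,\ x_0\in\R^2\}$.
\end{thm}

To state the third result, let $\Lambda$ be the triangular lattice and $K$ a vertex of its Brillouin zone, so that $K\notin\Lambda^*$ and $3K\in\Lambda^*$. Let $R$ be the counterclockwise rotation by $2\pi/3$, let $\tau=e^{2\pi i/3}$, and write $\langle\cdot\rangle$ for mean values. Consider
\[
\mathcal H_\eps=-\Delta+\mathcal V_0+\eps\mathcal V_1 ,
\]
where $\mathcal V_0,\mathcal V_1$ are smooth, real, $\Lambda$-periodic and $R$-invariant, $\mathcal V_0$ is even and $\mathcal V_1$ is odd. We make the following assumptions.
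\begin{itemize}
\item[(H1)] $E$ is a double eigenvalue of $\mathcal H_0$ at quasi-momentum $K$, with Bloch functions $\Phi_1$ and $\Phi_2=\overline{\Phi_1(-\,\cdot)}$. They satisfy $\langle|\Phi_1|^2\rangle=1$, $\Phi_1\circ R=\bar\tau\Phi_1$ and $v_F:=\langle-2i\,\overline{\Phi_1}\partial_1\Phi_2\rangle>0$.
\item[(H2)] $E$ is a Bloch eigenvalue of $\mathcal H_0$ only at the quasi-momenta $\pm K$.
\item[(H3)] $m:=\langle\mathcal V_1|\Phi_1|^2\rangle>0$.
\end{itemize}
Up to the labelling and the phase of the $\Phi_j$, (H1) says that $(K,E)$ is a Dirac point in the sense of \cite{FW}. Both (H1) and (H2) hold in the strong binding regime \cite{FLW}. The sign in (H3) is a normalization, since $x\mapsto-x$ reverses $\mathcal V_1$. The perturbation opens a gap with edges $E\pm\eps m+o(\eps)$. We set
\[
\beta_1=\langle|\Phi_1|^4\rangle,\qquad \beta=2\langle|\Phi_1|^2|\Phi_2|^2\rangle/\beta_1 .
\]

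\begin{thm}\label{honey}
Assume (H1)--(H3) and let $\omega\in(-m,m)$. There are a nodeless solution $\psi$ of \eqref{nld} and an odd integer $k\ge1$ such that, for all small $\eps>0$, the equation
\begin{equation}\label{GP}
\mathcal H_\eps\Psi-|\Psi|^2\Psi=(E+\eps\omega)\Psi
\end{equation}
has an exponentially decaying solution
\[
\Psi_\eps(x)=\sqrt{\frac{\eps}{\beta_1}}\Big(\sum_{j=1}^2\psi_j\Big(\frac{\eps x}{v_F}\Big)\Phi_j(x)+\varrho_\eps(x)\Big),\qquad
\|\varrho_\eps\|_\infty+\eps\|\varrho_\eps\|_2\le C\eps^{1/k}.
\]
If $\mathcal Z=\{0\}$, then $k=1$.
\end{thm}

The Kerr equation is also the Euler--Lagrange equation of the Keller problem for the Dirac operator, which asks for the potential of least norm producing a given lowest eigenvalue. Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} expect the optimal potential to be radial. We confirm this locally, at the critical exponent in the plane.

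\begin{cor}\label{keller}
Let $\beta=1$, let $\psi$ be nodeless and put $V=|\psi|^2$. Then $\omega$ is the lowest eigenvalue of $\D+m\sigma_3-V$ in $(-m,m)$. Moreover, there are $c,\delta>0$ with the following property. Suppose that $U\in L^2(\R^2,\R)$, that $d:=\inf_{x_0}\|U-V(\cdot-x_0)\|_2<\delta$, and that $(\D+m\sigma_3-U)\varphi=\omega\varphi$ has a nonzero solution in $H^{1/2}$. Then
\[
\|U\|_2^2\ge\|V\|_2^2+cd^2 .
\]
\end{cor}

\begin{remark}
Two things are not proved here: that the global Keller optimizers are radial, and that $\mathcal Z=\{0\}$ when $\beta\ne1$. Theorem \ref{honey} needs neither.
\end{remark}

\begin{remark}
Theorem \ref{unstable} separates the Kerr model from the Lorentz-invariant Soler model. For the latter, numerical computations in the plane show an interval of spectrally stable waves \cite{CKSCL}.
\end{remark}

\section{Preliminaries}

The operator $\D+m\sigma_3$ is self-adjoint on $L^2(\R^2,\C^2)$, with domain $H^1$ and spectrum $\R\setminus(-m,m)$. We expand spinors as
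\[
\varphi=\sum_{S\in\Z}e^{iS\vartheta}\begin{pmatrix}f_S(r)\\ ie^{i\vartheta}g_S(r)\end{pmatrix},\qquad Z_S=(f_S,g_S).
\]
In the \emph{sector} $S$, the operator $\D$ acts by $(f,g)\mapsto(g'+\frac{S+1}{r}g,\,-f'+\frac Srf)$. Spinors in the sector $0$ are called radial, and we identify $\psi$ with $(v,u)$. Put
\[
a=m+\omega,\quad b=m-\omega,\quad A=a+u^2+\beta v^2,\quad B=v^2+\beta u^2-b .
\]
Then \eqref{nld} becomes
\begin{equation}\label{radial}
u'+\frac ur=Bv,\qquad v'=-Au .
\end{equation}
We shall use the functions
\begin{gather*}
h=au^2-bv^2,\qquad H=\tfrac14(u^4+v^4)+\tfrac\beta2u^2v^2+\tfrac12h,\\
P=2r^2H-ruv,\qquad Q=r^2(Au^2+Bv^2)-2ruv=2P-r^2h .
\end{gather*}
Note that $\partial_uH=Au$ and $\partial_vH=Bv$. Along solutions,
\begin{equation}\label{ids}
H'=-\frac{Au^2}{r},\qquad (ruv)'=r(Bv^2-Au^2),\qquad P'=rh,\qquad Q'=-r^2h' .
\end{equation}

As in \cite{B1}, for each $\lambda$ there is a unique solution with $u(0)=0$ and $v(0)=\lambda$. It is global and bounded, because $H$ decreases, and it depends continuously on $(\lambda,a,b)$. For $\lambda>\sqrt b$, let $(0,r_\lambda)$ be the maximal interval on which $u,v>0$. There are three cases.
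\begin{itemize}
\item $r_\lambda<\infty$ and $v(r_\lambda)=0$. Then $v'(r_\lambda)<0$. We write $\lambda\in\mathcal C$.
\item $r_\lambda<\infty$ and $u(r_\lambda)=0$. Then $B(r_\lambda)\le0$. Since $(u,v)=(0,\sqrt b)$ is an equilibrium, in fact $0<v^2<b$ at $r_\lambda$, so $u'<0$ and $H<0$ there. We write $\lambda\in\mathcal A$.
\item $r_\lambda=\infty$. Then $v$ decreases and $\int_0^\infty u<\infty$, so $u\to0$, and $v$ tends to $0$ or to $\sqrt b$. In the second case $B>0$, so $ru$ increases, contradicting $\int u<\infty$. Hence $(u,v)\to0$ and the solution is nodeless.
\end{itemize}
The sets $\mathcal A$ and $\mathcal C$ are open. A nodeless solution satisfies $(u+v)'\le-au-\frac b2v$ for large $r$, so it decays exponentially. By elliptic regularity $\psi$ is a Schwartz function. Moreover $H>0$, which gives
\begin{equation}\label{vu}
v\le Cu\qquad\text{for }r\ge1 .
\end{equation}
On $(0,r_\lambda)$ we set
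\[
p=\frac{ru'}{u}=\frac{rBv}{u}-1,\qquad q=-\frac{rv'}{v}=\frac{rAu}{v}>0 .
\]

\begin{lemma}\label{poho}
If $\lambda\notin\mathcal C$, then $P\le0$ on $(0,r_\lambda)$. If the solution is nodeless, then also $Q\le0$, that is, $p+q\le1$.
\end{lemma}
\begin{proof}
We have $Q=ruv(p+q-1)$ and $rh'=2au^2(p+q)-2qh$. Therefore
\begin{equation}\label{cross}
Q>0\ \text{ and }\ h\le0\quad\Longrightarrow\quad h'>0 .
\end{equation}
The function $P$ vanishes at $0$ and has a nonpositive limit at $r_\lambda$. At a positive maximum of $P$ we would have $h=0$, $h'\le0$ and $Q=2P>0$, contradicting \eqref{cross}.

For a nodeless solution, $Q$ vanishes at $0$ and at infinity. At a positive maximum of $Q$ we would have $h'=0$ and $r^2h=2P-Q<0$, again contradicting \eqref{cross}.
\end{proof}

\begin{lemma}\label{exist}
The set $\mathcal C$ is not empty, and $\lambda_0=\inf\mathcal C$ gives a nodeless solution.
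\end{lemma}
\begin{proof}
Write $(u,v)(r)=\lambda(\tilde u,\tilde v)(\lambda^2r)$. As $\lambda\to\infty$, $(\tilde u,\tilde v)$ converges locally uniformly to the solution with $a=b=0$ and $v(0)=1$, namely
\[
v_*=\Big(1+\frac{\beta r^2}{2}+\frac{r^4}{16}\Big)^{-1/2},\qquad u_*=\frac r2v_* .
\]
Since $\int u_*^2r\,dr=\infty$ and $\int v_*^2r\,dr<\infty$, we can fix $r_*$ with $\int_0^{r_*}(au_*^2-bv_*^2)r\,dr>0$. For large $\lambda$ we then have $r_\lambda>r_*/\lambda^2$ and, by \eqref{ids}, $P(r_*/\lambda^2)>0$. Thus $\lambda\in\mathcal C$ by Lemma \ref{poho}.

If $\lambda\le\sqrt{2b}$, then $H\le0$, so $\lambda\notin\mathcal C$. Hence $\lambda_0\ge\sqrt{2b}$, and $\lambda_0$ belongs to neither of the open sets $\mathcal A$, $\mathcal C$.
\end{proof}

We close this section with the earlier work closest to ours. For the scalar Schr\"odinger equation, nondegeneracy is due to Weinstein \cite{We} and Kwong \cite{Kw}. The non-radial part is easy in that case: the translation mode has a sign, and the operator increases with the angular momentum. Neither argument carries over directly to \eqref{nld}, where opposite sectors are coupled and the angular momentum enters linearly.

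In dimension at least two, the full nondegeneracy results for Dirac equations that we know are perturbations of the nonrelativistic limit; see \cite{BoCo,CGZ}, and \cite{BC} for small solutions of the honeycomb model. Linear instability in that limit was proved for Soler-type equations in \cite{CGG}.

The one-dimensional analogue of Theorem \ref{honey} is due to Borrelli, Danesi, Dovetta and Tentarelli \cite{BDDT}. In the plane, gap solitons are known to exist by variational methods, which do not give their profile \cite{Pa}. Profiles have been justified near band edges \cite{IW} and for separable potentials \cite{DPS}.

Several of our tools are classical.
\begin{itemize}
\item The use of a Pohozaev function and of a logarithmic divergence in Lemma \ref{exist} goes back to the Brezis--Nirenberg problem \cite{BN}.
\item Completing the square in the lower component underlies the min-max principle of \cite{DES}.
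\item Varying the growth rate in a self-adjoint operator is a device of Lin \cite{Lin}.
\item Bloch reductions in the Wiener algebra are used in \cite{DPS}.
\end{itemize}
What is new is the choice of multipliers in Lemmas \ref{positive}, \ref{super} and \ref{test}, together with the inequality of Lemma \ref{gap}.

\section{Nondegeneracy}

From now on $\psi=(v,u)$ is nodeless. Define
\[
L_S(f,g)=\Big(g'+\frac{S+1}{r}g-Bf,\ -f'+\frac Srf-Ag\Big),\qquad
M=\begin{pmatrix}v^2&\beta uv\\ \beta uv&u^2\end{pmatrix}.
\]
The component of $L\varphi$ in the sector $S$ is $L_SZ_S-M(Z_S+\overline{Z_{-S}})$. We need two variants of $L$.
\begin{itemize}
\item $L^{\C}$ is the complex-linear part of $L$. It acts by $L_S-M$.
\item For $\beta=1$ and $\alpha\in(0,1]$, $L^\alpha$ is obtained by replacing $M$ with $\alpha M$. Thus
\[
L^\alpha\varphi=T\varphi-2\alpha\Re(\psi^*\varphi)\psi,\qquad T=\D+m\sigma_3-\omega-|\psi|^2 .
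\]
\end{itemize}
Elements of the kernels of these operators are smooth and bounded.

\subsection{The non-radial modes}

Let $\ell\ge1$. If $L\varphi=0$, then $Z_+=Z_\ell$ and $Z_-=\overline{Z_{-\ell}}$ solve
\begin{equation}\label{pair}
L_{\ell}Z_+=M(Z_++Z_-)=L_{-\ell}Z_- .
\end{equation}
The coefficients are real, so it suffices to study real solutions $Z_\pm=(f_\pm,g_\pm)$.

Given a function $\rho(r)$, put $e=g-\rho f$. If $L_S(f,g)=(k_1,k_2)$, differentiation gives
\begin{equation}\label{single}
-\frac1r(rfe)'=\mathcal R f^2+Ae^2-k_1f+k_2(e-\rho f),\qquad \mathcal R=\rho'+\frac{2S+1}{r}\rho-B-A\rho^2 .
\end{equation}
We apply this to \eqref{pair} with two functions $\rho_\pm$ and add. Writing $M[\cdot]$ for the quadratic form of $M$, we obtain
\begin{equation}\label{picone}
-\frac1r\big(r(f_+e_++f_-e_-)\big)'=\mathcal F+A(e_+^2+e_-^2)+u^2(e_++e_-)^2,
\end{equation}
where
\[
\mathcal F=\mathcal R_+f_+^2+\mathcal R_-f_-^2-M[(f_++f_-,\ \rho_+f_++\rho_-f_-)] .
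\]
The task is to choose $\rho_\pm$ so that $\mathcal F\ge0$. Introduce
\begin{gather*}
n=1-p,\qquad s=\frac{u^2}{A},\qquad c=2\beta ruv,\qquad J=2r^2Av^2,\\
\Gamma_1=c+2sn,\qquad \Gamma_2=J+2cn+2sn^2 .
\end{gather*}
We have $0<s<1$, and $n\ge q>0$ by Lemma \ref{poho}. Since $c=2q\beta v^2/A$ and $u^2+\beta v^2<A$,
\begin{equation}\label{cbound}
0\le c\le2n(1-s),\qquad 0<\Gamma_1\le2n .
\end{equation}

\begin{lemma}\label{gap}
$\Gamma_2>2\Gamma_1$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $t=u/v$ and $Y=B-\beta A=(1-\beta^2)v^2-b-\beta a$. Substituting $p=rB/t-1$, we find
\[
\Gamma_2-2\Gamma_1=J-2cp+2s(p^2-1)=\frac{2v^2}{A}\,\Theta,\qquad
\Theta=r^2\big(Y^2+(1-\beta^2)A^2\big)-2rtY .
\]
By \eqref{radial},
\[
Y'=-2(1-\beta^2)Auv,\qquad A'=2Yuv-\frac{2u^2}{r},\qquad (rt)'=r(B+At^2).
\]
Hence
\[
\Theta'=2rA\big[(1-\beta^2)A-Y(\beta+t^2)\big]=2rA\big[a+\beta b+(b+\beta a)t^2\big]>0 .
\]
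Since $\Theta(0)=0$, the lemma follows.
\end{proof}

For $a=b=0$ the function $\Theta$ vanishes identically. This reflects the additional zero modes that conformal invariance produces in the sectors $\pm1$. The mass removes them.

\begin{lemma}\label{positive}
Let $\nu=1$ if $\ell=1$, and $\nu=\ell(1-s/2)$ if $\ell\ge2$. Choose
\[
\rho_+=\frac{1-p}{rA},\qquad \rho_-=-\frac{\nu+p}{rA}.
\]
Then, at each $r>0$, the form $\mathcal F$ is a positive multiple of $(f_+-f_-)^2$ if $\ell=1$, and is positive definite if $\ell\ge2$.
\end{lemma}
\begin{proof}
The system \eqref{radial} gives
\[
\frac{rA'}{A}=2sp-c,\qquad rp'=1-p^2-r^2AB-J+cp,\qquad rs'=2ps(1-s)+cs .
\]
Let $\mathfrak m[\xi,\zeta]=J\xi^2+2c\xi\zeta+2s\zeta^2$, so that $\mathfrak m[\xi,\zeta]=2r^2A\,M[(\xi,\zeta/(rA))]$. For $\rho=(\kappa-p)/(rA)$ in the sector $S$, the formulas above yield
\[
\mathcal B:=r^2A\mathcal R-\mathfrak m[1,\kappa-p]
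=r\kappa'-1+2S\kappa-(1+2s)\kappa^2+2p\big((1+s)\kappa-S\big)-c\kappa .
\]
Let $\mathcal B_+$ and $\mathcal B_-$ correspond to $(S,\kappa)=(\ell,1)$ and $(S,\kappa)=(-\ell,-\nu)$, and let $d=f_+-f_-$. The parallelogram law for $\mathfrak m$ gives
\begin{align}
r^2A\mathcal F&=\mathcal B_+f_+^2+\mathcal B_-f_-^2+\tfrac12\mathfrak m[d,\ nd+(1+\nu)f_-]\notag\\
&=\mathcal B_+f_+^2+\tfrac12\Gamma_2d^2+(1+\nu)\Gamma_1df_-+\big(\mathcal B_-+s(1+\nu)^2\big)f_-^2 ,\label{form}
\end{align}
and $\mathcal B_+=2n(\ell-1)-\Gamma_1$.

If $\ell=1$, then $\mathcal B_-=\Gamma_1-4s$, and \eqref{form} equals $\frac12(\Gamma_2-2\Gamma_1)d^2$. We conclude by Lemma \ref{gap}.

Let $\ell\ge2$. Then $\mathcal B_+\ge0$ by \eqref{cbound}. With our choice of $\nu$, the terms of $\mathcal B_-$ containing $p$ cancel, and $\mathcal B_-=b_\ell+\ell c$, where
\[
b_\ell=(1-s)\nu^2+\tfrac12\ell\nu s^2-1=\frac{\ell^2}{4}\big(1+(1-s)^2(3-2s)\big)-1>0 .
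\]
It therefore suffices to prove that
\begin{equation}\label{det}
b_\ell+\ell c+s(1+\nu)^2>(1+\nu)^2\,\frac{\Gamma_1^2}{2\Gamma_2}.
\end{equation}
Let $\bar n=\max(2,n)$ and $t=c/(2\bar n)$. By Lemma \ref{gap} and the identity $\Gamma_2=J+cn+n\Gamma_1$, we have $\Gamma_2\ge\bar n\Gamma_1$. Hence $\Gamma_1^2/(2\Gamma_2)\le s+t$. Also $c\ge4t$, and $0\le t\le1-s$ by \eqref{cbound}. So \eqref{det} follows from
\[
b_\ell+t\big(4\ell-(1+\nu)^2\big)>0\qquad\text{for }0\le t\le1-s .
\]
The left side is affine in $t$ and positive at $t=0$. At $t=1-s$, using $1\le\nu\le\ell$, it equals
\[
\tfrac12\ell\nu s^2-1+(1-s)(4\ell-1-2\nu)\ge s^2-1+3(1-s)=(1-s)(2-s)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{nonradial}
\begin{enumerate}
\item The part of $\ker L$ in the sectors $S\neq0$ is $\operatorname{span}_\R\{\partial_1\psi,\partial_2\psi\}$.
\item $L^\C$ is injective in every sector $S\ne0$.
\item If $\beta=1$ and $\alpha<1$, then $\ker L^\alpha$ contains only radial spinors.
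\end{enumerate}
\end{lemma}
\begin{proof}
The function $r(f_+e_++f_-e_-)$ tends to $0$ at the origin, because there $f_\pm=O(r)$, $\rho_\pm=O(1/r)$ and $g_\pm=O(1)$. By \eqref{vu}, the $\rho_\pm$ are bounded at infinity. Since $Z_\pm\in L^2(r\,dr)$, the same function tends to $0$ along a sequence $r_j\to\infty$. It is monotone by \eqref{picone} and Lemma \ref{positive}, so $\mathcal F=0$ and $e_\pm=0$.

For $\ell\ge2$ this gives $Z_\pm=0$. For $\ell=1$ it gives $f_+=f_-$ and $g_\pm=\rho_\pm f_\pm$, so $f_+$ solves a scalar linear equation of first order. The complex solutions of \eqref{pair} thus form a space of real dimension at most two. It contains the two translation modes, which proves (1).

For $L^\C$, identity \eqref{picone} holds with one of $Z_\pm$ set to zero. The form $\mathcal F$ is then positive definite in the remaining variable, also for $\ell=1$. This proves (2).

For $L^\alpha$, the last term of \eqref{picone} is multiplied by $\alpha$, and $\mathcal F$ gains the nonnegative term
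\[
(1-\alpha)\big(v(f_++f_-)+u(\rho_+f_++\rho_-f_-)\big)^2 .
\]
When $\ell=1$ and $f_+=f_-$, this equals $(1-\alpha)\big(f_+(u^2+v^2)'/v'\big)^2$. Since $(u^2+v^2)'=-2u^2/r-4muv<0$, we get (3).
\end{proof}

\subsection{The radial mode}

In the sector $0$, the equation $L\varphi=0$ splits into $L_0\Im Z=0$ and $(L_0-2M)\Re Z=0$. For either system, the Wronskian $r(f_1g_2-f_2g_1)$ of two solutions is constant, so the solutions bounded at the origin form at most a line. The first system gives $i\psi$, and the second defines $\mathcal Z$. This proves the part of Theorem \ref{nondeg} concerning general $\beta$.

For the rest of this section and in the next one, $\beta=1$. Write $(v,u)=\sqrt V(\cos\theta,\sin\theta)$ with $0\le\theta<\pi/2$. Then $A=V+a$, $B=V-b$, the function $V$ decreases, and
\begin{gather}
(r^2V)'=2rv^2-4mr^2uv,\qquad \theta'+\frac{\sin2\theta}{2r}=\frac{Au^2+Bv^2}{V},\label{polar1}\\
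\theta'-\frac{\sin2\theta}{2r}+\omega-m\cos2\theta=\frac{2P}{r^2V}.\label{polar2}
\end{gather}
To a real radial spinor $Z=(f,g)$ we associate
\[
y=r(vg-uf),\qquad z=\frac{2(vf+ug)}{V}.
\]
If $L_0Z=(k_1,k_2)$, then \eqref{radial} gives $y'=r(vk_1+uk_2)$ and $z'=-Wy+2(uk_1-vk_2)/V$, where
\[
W=\frac{2\sin2\theta+4mr\cos2\theta}{r^2V}.
\]
Consequently, for a scalar function $w$,
\begin{equation}\label{yz}
L_0Z=w\psi\quad\Longleftrightarrow\quad y'=rVw\ \text{ and }\ z'=-Wy .
\end{equation}

\begin{lemma}\label{super}
Let $y_0=r^2(Au^2+Bv^2)$ and $z_0=y_0'/(rV^2)$. Then $y_0>0$ and $-z_0'-Wy_0>0$.
\end{lemma}
\begin{proof}
First, $y_0=r^2(2H+V^2/2)>0$. From $y_0=Q+2ruv$, \eqref{ids} and $h'=4mVuv-2au^2/r$, we get
\begin{equation}\label{z0}
z_0=2\cos2\theta-2mr\sin2\theta-\frac{2bv^2}{V^2}.
\end{equation}
Define $I=-P/(r^2V)-b/2$, so that $2uv/r=V^2+2h+V(2I+b)$. Then
\[
\Big(\frac{v^2}{V^2}\Big)'=\frac{\sin2\theta}{V^2}\Big(\frac{2uv}{r}+4mv^2-AV\Big)=\frac{2\sin2\theta}{V}(m+I).
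\]
Combining this with \eqref{polar1} and \eqref{polar2} gives
\[
-z_0'-Wy_0=-4I\sin2\theta+2b\Big(\frac{v^2}{V^2}\Big)'=\frac{4\sin2\theta}{V}\,(mb-BI).
\]
It remains to show that $BI<mb$.

Suppose that $B(r)\le0$. We have $I\ge-b/2$ by Lemma \ref{poho}, so $BI\le b^2/2<mb$.

Suppose that $B(r)>0$. By \eqref{ids} and \eqref{polar1}, $(r^2VI)'=2mbr^2uv-aru^2$. Since $B$ decreases and $(r^2u^2)'=2r^2Buv$,
\[
r^2VBI\le2mb\int_0^r B(t)\,t^2u(t)v(t)\,dt=mb\,r^2u^2<mb\,r^2V .\qedhere
\]
\end{proof}

\begin{lemma}\label{radnondeg}
For $\beta=1$ and $\alpha\in(0,1]$, the radial part of $\ker L^\alpha$ is $\R\,i\psi$.
\end{lemma}
\begin{proof}
Let $Z$ be a real radial element of the kernel. By \eqref{yz}, $y'=\alpha rV^2z$ and $z'=-Wy$. Hence
\[
\Big(yz-\frac{z_0y^2}{y_0}\Big)'=rV^2\Big[\alpha\Big(z-\frac{z_0y}{y_0}\Big)^2+(1-\alpha)\frac{z_0^2y^2}{y_0^2}\Big]+(-z_0'-Wy_0)\frac{y^2}{y_0}.
\]
The function differentiated on the left vanishes at $0$, where $y=O(r^2)$ and $y_0\sim Cr^2$.

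At infinity $y\to0$, so $|y(r)|\le2V(r)\int_r^\infty t|vf+ug|\,dt=o(V)$. Also $z=O(V^{-1/2})$, and $z_0=O(1/V)$ by \eqref{z0}. By \eqref{vu} and the bound $|V'|\le CV$,
\[
y_0\ge2r^2H\ge2r^2\int_r^{r+1}\frac{au^2}{t}\,dt\ge C^{-1}rV .
\]
So the function vanishes at infinity too. Lemma \ref{super} then forces $y=0$, whence $z=0$ and $Z=0$.
\end{proof}

Lemmas \ref{nonradial} and \ref{radnondeg} complete the proof of Theorem \ref{nondeg}.

\section{Instability and local optimality}

We first describe the spectrum of $T$. Suppose that $T\varphi=-\delta\varphi$ with $0\le\delta<a$. In each sector, \eqref{single} holds with $k_1=k_2=0$, with $A$ replaced by $A-\delta>0$, and with $\mathcal R$ replaced by $\mathcal R+\delta(1+\rho^2)$.

For $S\ne0$ we take $\rho$ from Lemma \ref{positive}. Then $\mathcal R>0$, since $M\ge0$. For $S=0$ we take $\rho=u/v$, for which $\mathcal R=0$; this function is bounded because $q\le n$. Integrating, we conclude that $\varphi=0$ if $\delta>0$, and that $\ker T=\C\psi$. This is the first assertion of Corollary \ref{keller}.

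The eigenvalue $0$ of $T$ is isolated. Let $T^{-1}$ be the inverse of $T$ on $\psi^\perp$, extended by zero on $\C\psi$. For $\gamma\ge0$ define, on $L^2(\R^2,\R)$,
\[
\mathcal K_\gamma w=2\Re\Big(\psi^*\frac{T}{T^2+\gamma^2}(w\psi)\Big),
\]
where the fraction is read as $T^{-1}$ when $\gamma=0$. These operators are compact and self-adjoint, and they preserve radial functions. They depend norm-continuously on $\gamma\in[0,\infty)$, and $\|\mathcal K_\gamma\|\le\|V\|_\infty/\gamma$.

\subsection{Instability}

\begin{lemma}\label{test}
There is a radial $w$ with $\langle w,\mathcal K_0w\rangle>\|w\|^2$.
\end{lemma}
\begin{proof}
We omit the factor $2\pi$ in all integrals. Set
\[
y_1=\frac{b\,ruv+\omega y_0}{ab},\qquad z_1=\frac{a\cos2\theta-2m\omega r\sin2\theta}{ab},\qquad w=Vz_1 .
\]
Lemmas \ref{poho} and \ref{super} give $0<y_0\le2ruv$. Since $b+2\omega=a$, it follows that $0<y_1\le Cruv$. By \eqref{ids} and \eqref{z0}, $y_1'=rV(w-1)$.

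The function $Wy_1$ is bounded. Put $z=-\int_0^rWy_1$ and
\[
Z=\frac z2(v,u)+\frac{y_1}{rV}(-u,v).
\]
This spinor is bounded and decays exponentially, and $TZ=(w-1)\psi$ by \eqref{yz}. Since $T^{-1}\psi=0$,
\[
\langle w,\mathcal K_0w\rangle=2\langle(w-1)\psi,Z\rangle=\int_0^\infty y_1'z\,dr=\int_0^\infty Wy_1^2\,dr .
\]
On the other hand,
\[
\|w\|^2=\int_0^\infty z_1(y_1'+rV)\,dr=-\int_0^\infty z_1'y_1\,dr+\int_0^\infty rw\,dr .
\]
The last integral is zero. Indeed, integrating $P'$ and $(r^2V)'$ over $(0,\infty)$ gives $a\int ru^2=b\int rv^2$ and $2m\int r^2uv=\int rv^2$, so that
\[
ab\int rw=a\int r(v^2-u^2)-4m\omega\int r^2uv=(a-b-2\omega)\int rv^2=0 .
\]
Finally, \eqref{polar1} shows that $ab\,y_1=r^2V\big(m\frac{\sin2\theta}{2r}+\omega\theta'\big)$. Then \eqref{polar2} yields
\[
ab\,(Wy_1+z_1')=2m\sin2\theta\Big(\frac{\sin2\theta}{2r}+m\cos2\theta-\theta'-\omega\Big)=-\frac{4m\sin2\theta}{r^2V}\,P .
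\]
Therefore
\[
\langle w,\mathcal K_0w\rangle-\|w\|^2=-\frac{4m}{ab}\int_0^\infty\frac{y_1\sin2\theta}{r^2V}\,P\,dr .
\]
This is positive, since $P\le0$ and $P\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
On radial functions, the largest eigenvalue of $\mathcal K_\gamma$ exceeds $1$ at $\gamma=0$ and tends to $0$ as $\gamma\to\infty$. Hence $\mathcal K_\gamma w=w$ for some $\gamma>0$ and some radial $w\neq0$.

Let $\varphi=(T-i\gamma)^{-1}(w\psi)$. In the sector $0$ the operator $T=L_0$ has real coefficients, so $2\Re(\psi^*\varphi)=\mathcal K_\gamma w=w$. Thus $L\varphi=T\varphi-w\psi=i\gamma\varphi$, that is, $-iL\varphi=\gamma\varphi$. Moreover $\varphi\in H^2$.

For the nonlinear statement we use \cite[Theorem 2]{HPW}: a fixed point of a $C^2$ map on a Banach space is unstable if the derivative there has spectral radius larger than one.

Let $\Sigma$ be the space of radial $\xi\in H^2$ with $\Re\langle i\psi,\xi\rangle=0$. Since $H^2$ is an algebra, the time-one map of \eqref{evol} is smooth near $\psi$, and it preserves radial spinors. For small $\xi\in\Sigma$, apply this map to $\psi+\xi$, and multiply the result by the unique phase near $e^{i\omega}$ that puts it in $\psi+\Sigma$. Call the outcome $\psi+\mathcal T(\xi)$.

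Then $\mathcal T(0)=0$ and $\mathcal T'(0)=\pi_\Sigma e^{-iL}$, where $\pi_\Sigma$ is the projection onto $\Sigma$ along $i\psi$. Since $e^{-iL}$ fixes $i\psi$, the vector $\pi_\Sigma\varphi\ne0$ is an eigenvector of $\mathcal T'(0)$ with eigenvalue $e^\gamma>1$. So, for every small $\delta_1>0$, there are arbitrarily small $\xi$ with an iterate of norm in $[\delta_1,C\delta_1]$.

The closed space $\Sigma$ meets $\operatorname{span}_\R\{i\psi,\partial_1\psi,\partial_2\psi\}$ only at $0$. Hence, for small $\xi\in\Sigma$, the distance from $\psi+\xi$ to the orbit of $\psi$ is comparable to $\|\xi\|_{H^2}$. Orbital instability follows.
\end{proof}

\subsection{The Keller problem}

\begin{proof}[Proof of Corollary \ref{keller}]
After a translation, $w=U-V$ has norm $d$ and is orthogonal to $\partial_1V$ and $\partial_2V$. Multiplication by $w$ maps $H^{1/2}$ to $H^{-1/2}$ with norm $O(d)$. So a nonzero solution of $T\varphi=w\varphi$ can be normalized to satisfy $\varphi=\psi+T^{-1}(w\varphi)$, and then
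\[
0=\langle\psi,w\varphi\rangle=\langle V,w\rangle+\tfrac12\langle w,\mathcal K_0w\rangle+O(d^3).
\]
Thus $\langle V,w\rangle=O(d^2)$ and
\[
\|U\|_2^2-\|V\|_2^2=\langle w,(1-\mathcal K_0)w\rangle+O(d^3).
\]
It suffices to show that $1-\mathcal K_0$ is coercive on $\{V,\partial_1V,\partial_2V\}^\perp$.

The compression of $\mathcal K_0$ to $V^\perp$ is compact. Let $w_1\perp V$ be an eigenfunction with eigenvalue $1/\alpha\ge1$, so that $\mathcal K_0w_1=w_1/\alpha+2tV$ for some real $t$. Then $\varphi_1=T^{-1}(w_1\psi)-t\psi$ satisfies $T\varphi_1=w_1\psi$ and $2\alpha\Re(\psi^*\varphi_1)=w_1$. Hence $L^\alpha\varphi_1=0$. By Lemmas \ref{nonradial} and \ref{radnondeg}, $\alpha=1$ and $w_1\in\operatorname{span}\{\partial_1V,\partial_2V\}$. This gives the coercivity.
\end{proof}

\section{Gap solitons in a honeycomb potential}

We return to a general $\beta$ and take for $\psi$ the solution with $v(0)=\lambda_0=\inf\mathcal C$. Both $K$ and $-K$ contribute to \eqref{GP}, so the reduced problem involves two spinors. We first solve it with an artificial source. The amplitude of the source is then set to zero by a sign change argument.

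\subsection{The envelope system}

Let $X$ be the space of functions on $\R^2$ for which $\|\hat f\|_1+\|f\|_2<\infty$. With the normalization $f=\int\hat f(\xi)e^{i\xi\cdot x}d\xi$, it is a Banach algebra of continuous functions vanishing at infinity.

Let $\mathbf X\subset X^2\times X^2$ consist of the pairs $\bpsi=(\varphi,\chi)$ in which $\varphi$ has only sectors $S\equiv0$, and $\chi$ only sectors $S\equiv2$, modulo $3$. Put $\mathcal G=(\D+m\sigma_3-\omega)^{-1}$ and
\[
\mathbf N(\varphi,\chi)=\big(N(\varphi)+N_\C(\chi)\varphi,\ N(\chi)+N_\C(\varphi)\chi\big),
\]
where $N_\C(\varphi)$ is the complex-linear part of $N'(\varphi)$. The linearization of $\mathcal G^{-1}-\mathbf N$ at $(\psi,0)$ is $L\oplus L^\C$.

Fix $\delta_0$ with $(3+\beta)\delta_0^2<b$, and $r_0$ such that $u,v<\delta_0/2$ on $[r_0,\infty)$. Let $\Xi=(\eta(r),0)$, where $\eta\ge0$ is a nonzero smooth function supported in $(r_0,r_0+1)$. Define $\mathbf F_0:\mathbf X\times\C\to\mathbf X\times\C$ by
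\[
\mathbf F_0(\bpsi,\mu)=\big(\bpsi-\mathcal G[\mathbf N(\bpsi)+\mu(\Xi,0)],\ \varphi_1(0)\big).
\]
It is a real polynomial map, and it sends $((\psi,0),0)$ to $(0,\lambda_0)$.

\begin{lemma}\label{source}
The derivative of $\mathbf F_0$ at $((\psi,0),0)$ is invertible. For real $\lambda$ near $\lambda_0$, the local solution of $\mathbf F_0=(0,\lambda)$ has $\mu=\mu_0(\lambda)$ real, and
\[
\mu_0(\lambda)=-c_0(\lambda-\lambda_0)^k+O(|\lambda-\lambda_0|^{k+1})
\]
with $c_0>0$ and $k$ odd. If $\mathcal Z=\{0\}$, then $k=1$.
\end{lemma}
\begin{proof}
\emph{Step 1: a comparison principle.} Consider, for $r\ge r_0$, a real system
\begin{equation}\label{tail}
g'+\frac gr=\mathsf bf+\mathsf cg+\mu\eta,\qquad f'=-\mathsf ag-\mathsf cf,\qquad f(r_0)=g(r_0)=0,
\end{equation}
with continuous coefficients and $\mathsf a>0>\mathsf b$. It is cooperative in $(g,-f)$, so $\mu g\ge0\ge\mu f$. It follows that
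\[
(rfg)'=r(\mathsf bf^2-\mathsf ag^2+\mu\eta f)\le0 .
\]
If $\mu\ne0$, then $rfg$ is eventually below a negative constant, and $(f,g)\notin L^2(r\,dr)$.

\emph{Step 2: invertibility.} Multiplication by a Schwartz function followed by $\mathcal G$ is compact on $X^2$. Indeed, in Fourier variables it maps bounded sets of $L^j$, $j=1,2$, to bounded sets of $W^{1,j}$ with uniformly small tails. So the derivative is Fredholm of index zero.

An element $(\varphi,\chi,\mu)$ of its kernel has $\varphi,\chi\in H^1$ and satisfies $L\varphi=\mu\Xi$, $L^\C\chi=0$, $\varphi_1(0)=0$. By Lemma \ref{nonradial} and the definition of $\mathbf X$, $\chi=0$ and $\varphi$ is radial. Since $\varphi_1(0)=0$, $\varphi$ vanishes on $[0,r_0]$. Beyond $r_0$, the real and imaginary parts of $(f_0,g_0)$ solve systems of the form \eqref{tail}. Hence $\mu=0$ and $\varphi=0$.

\emph{Step 3: the sign of $\mu_0$.} The map $\mathbf F_0$ preserves the subspace where $\chi=0$, $\mu$ is real and $\varphi$ is real radial, and Step 2 applies there too. By the analytic inverse function theorem, the local solution is $\varphi=(v_\lambda,u_\lambda)$, $\chi=0$, with $\mu_0$ real and analytic in $\lambda$.

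For $\lambda$ near $\lambda_0$ we have $0<u_\lambda,v_\lambda<\delta_0$ on $[r_0,\infty)$. Positivity on $[r_0,r_0+1]$ holds by continuity. Further out it holds because $ru_\lambda v_\lambda$ is strictly decreasing, by \eqref{ids}, and integrable.

Let $(\tilde v,\tilde u)$ be the solution of \eqref{radial} with $\tilde v(0)=\lambda$. It agrees with $(v_\lambda,u_\lambda)$ on $[0,r_0]$, and $r_\lambda>r_0$. Both of its components decrease on $[r_0,r_\lambda)$, so they stay below $\delta_0$ there. On that interval, $(f,g)=(v_\lambda-\tilde v,\,u_\lambda-\tilde u)$ solves \eqref{tail} with $\mu=\mu_0(\lambda)$. The coefficients $\mathsf a,\mathsf b,\mathsf c$ are averages of $H_{uu},H_{vv},H_{uv}$.

If $\mu_0(\lambda)\ge0$, then $\tilde v\ge v_\lambda>0$ up to $r_\lambda$, so $\lambda\notin\mathcal C$. If $\mu_0(\lambda)<0$, then $\tilde u\ge u_\lambda>0$, so $\lambda\notin\mathcal A$. In that case $r_\lambda=\infty$ is excluded by Step 1, so $\lambda\in\mathcal C$.

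Thus $\mathcal C=\{\mu_0<0\}$ near $\lambda_0=\inf\mathcal C$, and the expansion follows from analyticity. If $\mu_0'(\lambda_0)=0$, then $\partial_\lambda(v_\lambda,u_\lambda)$ at $\lambda_0$ is a nonzero element of $\mathcal Z$.
\end{proof}

\subsection{The reduction}

Let $X_\eps$ be $X$ with the norm $\|\hat f\|_1+\eps\|f\|_2$. Fix a small $\delta>0$, such that distinct points of the lattice $\Lambda^*+\Z K$ are more than $4\delta$ apart. Let $\Pi$ be the Fourier cutoff to $|\xi|\le v_F\delta/\eps$. Define $\mathcal E:X^2\to X_\eps$ and $\mathcal P:X_\eps\to X^2$ by
\[
\mathcal E\varphi(x)=\sum_j(\Pi\varphi_j)\Big(\frac{\eps x}{v_F}\Big)\Phi_j(x),\qquad
(\mathcal Pf)_j\Big(\frac{\eps x}{v_F}\Big)=\big[1_{|-i\nabla|\le\delta}\,(\overline{\Phi_j}f)\big](x).
\]
Both are bounded uniformly in $\eps$. Put $\mathbf E(\varphi,\chi)=\mathcal E\varphi+\overline{\mathcal E\chi}$ and $\mathbf Pf=(\mathcal Pf,\mathcal P\bar f)$.

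In the Appendix we show that, for small $\eps$, $E+\eps\omega$ is not in the spectrum of $\mathcal H_\eps$ and
\begin{equation}\label{res}
\eps(\mathcal H_\eps-E-\eps\omega)^{-1}=\mathbf E\mathcal G\mathbf P+\mathcal S_\eps,\qquad \|\mathcal S_\eps\|_{X_\eps\to X_\eps}\le C\eps .
\end{equation}
The operator $\mathbf E$ maps $\mathbf X$ into $\{f:f\circ R=\bar\tau f\}$, and $\mathbf P$ maps this class into $\mathbf X$. Hence $\mathcal S_\eps$ preserves the class. We work in it from now on.

Let $\mathfrak n(w)=|w|^2w/\beta_1$. We claim that
\begin{equation}\label{avg}
\mathbf P\mathbf E\bpsi=\Pi\bpsi,\qquad \mathbf P\,\mathfrak n(\mathbf E\bpsi)=\Pi\,\mathbf N(\Pi\bpsi).
\end{equation}
In the variable $x$, a product of at most three envelopes has frequencies of size at most $3\delta$. A product of Bloch functions and their conjugates has frequencies in $\Lambda^*+\Z K$. So the cutoff in $\mathcal P$ replaces the latter product by its mean. This proves the first identity.

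For the second, let $\mathsf U=\mathcal E\varphi$ and $\mathsf W=\mathcal E\chi$, and expand
\[
|\mathsf U+\overline{\mathsf W}|^2(\mathsf U+\overline{\mathsf W})=(|\mathsf U|^2+2|\mathsf W|^2)\mathsf U+(|\mathsf W|^2+2|\mathsf U|^2)\overline{\mathsf W}+\mathsf U^2\mathsf W+\overline{\mathsf U\mathsf W^2}.
\]
The four terms have quasi-momenta near $K$, $-K$, $0$ and $0$. Only the first contributes to the first component of $\mathbf P$, and only the second to the second component. By rotation symmetry, $\langle\overline{\Phi_i}\,\overline{\Phi_j}\Phi_k\Phi_l\rangle$ vanishes unless $(k,l)$ is a permutation of $(i,j)$. The remaining means are $\beta_1$ and $\beta\beta_1/2$, which gives \eqref{avg}.

\begin{proof}[Proof of Theorem \ref{honey}]
We look for $\Psi=\sqrt{\eps/\beta_1}\,w$, and first solve
\begin{equation}\label{forced}
(\mathcal H_\eps-E-\eps\omega)w=\eps\big(\mathfrak n(w)+\mu\,\mathcal E\Xi\big),\qquad\mu\in\C .
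\end{equation}
Write $w=\mathbf E\bpsi+\rho$ and consider the system
\begin{align}
\rho&=\mathcal S_\eps\big(\mathfrak n(\mathbf E\bpsi+\rho)+\mu\,\mathcal E\Xi\big),\label{eqrho}\\
\bpsi&=\mathcal G\Pi\big[\mathbf N(\bpsi)+\mu(\Xi,0)\big]+\mathcal G\mathbf P\big[\mathfrak n(\mathbf E\bpsi+\rho)-\mathfrak n(\mathbf E\bpsi)\big].\label{eqpsi}
\end{align}
Any solution satisfies $\Pi\bpsi=\bpsi$. By \eqref{avg} and \eqref{res}, it therefore gives a solution $w\in H^2$ of \eqref{forced}.

For $(\bpsi,\mu)$ in a bounded set, the contraction principle solves \eqref{eqrho}, with $\rho(\bpsi,\mu)=O(\eps)$ in $C^1$. Also $\|\mathcal G(1-\Pi)\|=O(\eps)$. Hence \eqref{eqpsi}, together with the condition $\varphi_1(0)=\lambda$, takes the form
\[
\mathbf F_\eps(\bpsi,\mu)=(0,\lambda),\qquad \mathbf F_\eps=\mathbf F_0+O(\eps)\ \text{ in }C^1 .
\]
By Lemma \ref{source}, this equation has a solution for small $\eps$ and for $\lambda$ in a fixed neighborhood of $\lambda_0$. The solution is continuous in $\lambda$ and lies within $O(\eps)$ of the one for $\eps=0$. In particular $\mu=\mu_0(\lambda)+O(\eps)$. Since $k$ is odd, there is a real $\lambda=\lambda_0+O(\eps^{1/k})$ for which $\Re\mu=0$. For this $\lambda$, $\bpsi=(\psi,0)+O(\eps^{1/k})$ in $\mathbf X$.

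It remains to show that $\Im\mu=0$. Multiplying \eqref{forced} by $\bar w$ and integrating gives $\Im\big(\mu\int\bar w\,\mathcal E\Xi\big)=0$. Moreover,
\[
\frac{\eps^2}{v_F^2}\int\bar w\,\mathcal E\Xi\,dx=\int\overline{\mathcal Pw}\cdot\Xi\ \longrightarrow\ \int_{\R^2}v\eta>0\qquad\text{as }\eps\to0 .
\]
Hence $\mu=0$, and $\Psi$ solves \eqref{GP}. The bound on $\varrho_\eps$ follows from $\|\rho\|_{X_\eps}=O(\eps)$, $\|(1-\Pi)\psi\|_X=O(\eps)$ and the estimate on $\bpsi$.

Finally, $\Psi$ is an $L^2$ eigenfunction of $\mathcal H_\eps-|\Psi|^2$. Since $\Psi\to0$ at infinity, its eigenvalue lies outside the essential spectrum. Therefore $\Psi$ decays exponentially \cite[Section C.3]{Si}.
\end{proof}

\section*{Appendix}

We prove \eqref{res}. For a quasi-momentum $\mathbf k$, let
\[
\mathcal T_\eps(\mathbf k)=(-i\nabla+\mathbf k)^2+\mathcal V_0+\eps\mathcal V_1-E-\eps\omega ,
\]
acting on periodic functions. In Fourier variables, $\mathcal H_\eps-E-\eps\omega$ acts on the restriction of $\hat f$ to $\mathbf k+\Lambda^*$ as $\mathcal T_\eps(\mathbf k)$.

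In dimension two, an operator bounded from $L^2_{\rm per}$ to $H^2_{\rm per}$ is bounded on Fourier coefficients both in $\ell^1$ and in $\ell^2$. So it is enough to estimate the fibres of $\mathcal S_\eps$ from $L^2_{\rm per}$ to $H^2_{\rm per}$, uniformly over the Brillouin zone.

At distance at least $\delta$ from $\pm K+\Lambda^*$, the operator $\mathbf E\mathcal G\mathbf P$ vanishes. There $\mathcal T_\eps(\mathbf k)^{-1}=O(1)$, by (H2) and compactness.

Let $\mathbf k=K+\kappa$ with $|\kappa|\le\delta$, and put $t=|\kappa|+\eps$. Let $\mathcal Jz=e^{-iK\cdot x}\sum_jz_j\Phi_j$, an isometry from $\C^2$ onto $\ker\mathcal T_0(K)$. Then $\mathcal T_\eps(\mathbf k)-\mathcal T_0(K)=O(t)$ as an operator from $H^2_{\rm per}$ to $L^2_{\rm per}$.

By rotation symmetry, the matrix of $-2i\kappa\cdot\nabla$ in the basis $\Phi_1,\Phi_2$ has zero diagonal, and its upper right entry is $v_F(\kappa_1-i\kappa_2)$. The matrix of $\mathcal V_1$ is diagonal for the same reason, and it equals $m\sigma_3$ by parity. Hence
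\[
\mathcal J^*\mathcal T_\eps(\mathbf k)\mathcal J=\mathbf d+|\kappa|^2,\qquad \mathbf d=v_F(\sigma_1\kappa_1+\sigma_2\kappa_2)+\eps(m\sigma_3-\omega).
\]
Since $|\omega|<m$, we have $\|\mathbf d^{-1}\|\le C/t$.

Decompose $\mathcal T_\eps(\mathbf k)$ into blocks along the range of $\mathcal J$ and its orthogonal complement. For small $\delta$ and $\eps$, the block on the complement has a bounded inverse, and the off-diagonal blocks are $O(t)$. The Schur complement is $\mathbf d+O(t^2)$, with inverse $\mathbf d^{-1}+O(1)$. Thus
\[
\mathcal T_\eps(\mathbf k)^{-1}=\mathcal J\mathbf d^{-1}\mathcal J^*+O(1).
\]
The operator $\eps\mathcal J\mathbf d^{-1}\mathcal J^*$ is the fibre of $\mathcal E\mathcal G\mathcal P$ at $\mathbf k$. The estimate near $-K$ follows by complex conjugation, since $\mathcal H_\eps$ is real. This proves \eqref{res}.

\end{document}
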